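\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
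\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short construction of stationary\\
Navier-Stokes flows in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guillod and Wittwer proved that a small perturbation of the boundary
values of a Jeffery-Hamel flow with small flux produces, once one
parameter is adjusted, a stationary Navier-Stokes flow in the
half-plane with the same asymptote. They also proved that this flow is
unique among the weak solutions that obey the energy inequality. We
give a short proof of this theorem, for the same data and in the same
function spaces. In complex notation the problem reduces to two
Cauchy-Riemann equations, so the linear theory consists of inverting
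the scalar operator $\partial_y+k$ twice. The fixed point argument
involves neither the pressure nor normal derivatives, and the
compatibility condition says that one explicit boundary function has
integral zero.
\end{abstract}
\noindent{\small\textit{MSC class:} 76D03, 76D05, 35Q30}

\section{Introduction}

A steady viscous incompressible flow in the half-plane
$\Omega=\{(x,y)\in\R^2\colon y>1\}$, with velocity $\bu^*$ on the
boundary, is a solution of
\begin{equation}\label{eq:ns}
\begin{aligned}
\Delta\bu-\nabla p&=\bu\cdot\nabla\bu\,, & \nabla\cdot\bu&=0\,,\\
\bu|_{\partial\Omega}&=\bu^*\,, & \lim_{r\to\infty}\bu&=\bzero\,,
\end{aligned}
\end{equation}
where $r=\sqrt{x^2+y^2}$. If the flow carries a flux, the natural
candidates for its asymptote are the radial flows of \citet{Jeffery}
and \citet{Hamel}. \citet{GPS} and \citet{Nazarov} established this
behavior for symmetric flows with small flux through an aperture, and
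\citet{NSV} studied a half-plane joined to a channel. For
\eqref{eq:ns}, without any symmetry, the result is due to \citet{GW}.
Later work has addressed neighboring questions. \citet{CLP} treat the
half-plane with a force and zero boundary data, \citet{BGLWX} classify
the radial flows in sectors, and \citet{SZ} prove a Liouville theorem
for nonzero constant boundary velocity. We know of no second proof of
the theorem of Guillod and Wittwer, and our aim is to give a simpler
one.

Write $(x,y)=(r\sin\theta,r\cos\theta)$. A Jeffery-Hamel flow is a
solution of the Navier-Stokes equations in $\{y>0\}$ of the form
\[
\bU=\frac{F(\theta)}{r}\,\boldsymbol{e}_r\,,\qquad
P=\frac{2F(\theta)-c}{r^2}\,,
\]
where $c\in\R$ and
\begin{equation}\label{eq:JH}
F''+F^2+4F=2c\,,\qquad F(\pm\tfrac{\pi}{2})=0\,.
\end{equation}
Its flux is $\Phi=\int_{-\pi/2}^{\pi/2}F$. The flows
$\bu_\Phi^\sigma$ considered by \citet{GW} are those that bifurcate
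from $F=0$ at $\Phi=0$: a symmetric one ($\sigma=0$) and, for
$\Phi<0$, two asymmetric ones ($\sigma=\pm1$). For these flows
$\max|F|\to0$ as $\Phi\to0$. We use nothing else about them, so we
state the result in terms of $\max|F|$.

The boundary data are
\begin{equation}\label{eq:BC}
\bu^*=\bU|_{\partial\Omega}+(A,0)\,\gamma+\bu_s\,,\qquad
\gamma(x)=\frac{\e^{-x^2/2}}{\sqrt{2\pi}}\,,\qquad
\int_\R\bu_s=\bzero\,,
\end{equation}
where $\bu_s$ is given and the asymmetry $A\in\R$ has to be found. The
spaces $\cT_{\alpha,q}$ and $\cU_{\alpha,q}$ below are those of
\citet{GW}; they are defined in Section~\ref{sec:spaces}. Weak
solutions are defined in Section~\ref{sec:uniqueness}.

\begin{thm}\label{thm:main}
Let $\alpha>2$ and $q\in(1,2)$. There is $\nu>0$ with the following
property. Let $\bU$ be a Jeffery-Hamel flow with $\max|F|\le\nu$, for
instance any $\bu_\Phi^\sigma$ with $|\Phi|$ small, and let
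$\bu_s\in\cT_{\alpha,q}$ have integral zero and norm at most $\nu$.
Then, for a suitable $A\in\R$, the problem \eqref{eq:ns},
\eqref{eq:BC} has a solution
$(\bu,p)\in C^2(\bar\Omega)\times C^1(\bar\Omega)$ with
$\bu-\bU\in\cU_{\alpha,q}$. It satisfies
\begin{equation}\label{eq:asymptote}
|\bu-\bU|\le\frac{C}{r\,y^{q-1}}\,,\qquad\text{hence}\qquad
\lim_{y\to\infty}y\sup_{x\in\R}|\bu-\bU|=0\,,
\end{equation}
and
\begin{equation}\label{eq:bounds}
\nabla\bu\,,\ \bu/y\in L^2(\Omega)\,,\qquad
y\bu\,,\ y^2\nabla\bu\in L^\infty(\Omega)\,.
\end{equation}
Every weak solution with the same boundary data that obeys the energy
inequality is equal to $\bu$. In particular, so is every strong
solution with these data that satisfies \eqref{eq:bounds}.
\end{thm}

This is Theorem~1 of \citet{GW}, in the precise form that it receives
in their Sections~4 and~6. Two points of reading should be mentioned.
First, the energy inequality is not repeated in their Theorem~1, but it
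is a hypothesis of the uniqueness theorem that they prove, and we keep
it. Without it, the case $\bu^*=\bzero$ would be the Liouville problem
for the half-plane with no-slip condition, which to our knowledge is
open. Second, the smallness of $\bu_s$ is printed in their Section~4
with the norm of $\cT_{\alpha,0}$. We take this to be a misprint, since
their proof uses the norm of $\cT_{\alpha,q}$.

From the original proof we keep the Fourier transform in $x$, the
weights, which go back to \citet{Wittwer}, and the idea of adjusting
$A$ during the iteration. What changes is the linear theory, which is
the bulk of that proof. There the Stokes equations are written as a
$4\times4$ system in $y$, whose matrix has Jordan blocks and whose
stable projection is singular at frequency $k=0$. The resulting kernels
are modified by cut-off functions, and then estimated together with
their derivatives in $k$ and $y$.

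Here we regard vectors as complex numbers and look for
$\bw=\bu-\bU$ in the form $\bw=\Re f-\bar g$. The Navier-Stokes
equations then follow from
\[
(\partial_x+\ii\partial_y)f=\tfrac12(2\bU+\bw)\bw\,,\qquad
(\partial_x+\ii\partial_y)g=\partial_xf\,.
\]
This reduction is a version of a classical one. It extends the
representation of biharmonic functions by \citet{Goursat}, and complex
first integrals of the plane Navier-Stokes equations are found in
\citet{Ranger}, \citet{SHG} and \citet{MGS}. Our point is that it
removes the matrix problem altogether. In Fourier variables both
equations involve only the scalar operator $\partial_y+k$, which is
inverted by averaging against an exponential. The solution is given by
the short formulas \eqref{eq:particular}--\eqref{eq:solution}, and the
averaging is controlled by the single inequality \eqref{eq:key}. The
pressure and the derivatives in $y$ are read off from the equations
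after the fixed point has been found. Apart from textbook facts, no
earlier result is used.

Section~\ref{sec:spaces} defines the function spaces.
Section~\ref{sec:stokes} solves the Stokes system, and
Section~\ref{sec:ns} constructs the strong solution. Uniqueness is
proved in Section~\ref{sec:uniqueness}. The appendix contains the
elementary bounds that we need on $\bU$.

\section{Function spaces}\label{sec:spaces}

We fix $\alpha>2$ and $q\in(1,2)$, and put
\[
\delta=q-1\in(0,1)\,,\qquad m=\alpha+1>3\,,\qquad
\jb{\tau}=1+|\tau|\,,\qquad
\rho_n(\tau)=|\tau|^{\delta-1}\jb{\tau}^{1-\delta-n}\,.
\]
Thus $\rho_n(\tau)\ge\jb{\tau}^{-n}$, the two are comparable for
$|\tau|\ge\frac12$, and $\rho_n$ is integrable if $n>1$. The symbol
$\lesssim$ hides constants that depend only on the indices, unless
stated otherwise.

A vector $(u_1,u_2)$ is identified with $u_1+\ii u_2$, so that $\bu^2$
is a complex square. The Fourier transform is normalized by
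$f(x,y)=\int_\R\e^{\ii kx}\hat f(k,y)\rd k$. Then
$\widehat{fg}=\hat f*\hat g$, and the transform of $\bar f$ is
$\overline{\hat f(-k,y)}$. Derivatives and integrals in $y$ act on
$\hat f$ at fixed $k$. In the next two definitions, the norm is the
best constant $C$.

\begin{defn}[function spaces on $\partial\Omega$]
The space $\cT=\cT_{\alpha,q}$ consists of the functions $h$ with
$\hat h\in C(\R)\cap C^1(\R\setminus\{0\})$ and
\[
|\hat h(k)|\le C\jb{k}^{-m}\,,\qquad
|\partial_k\hat h(k)|\le C\rho_m(k)\,.
\]
We write $\cT_0$ for the subspace on which $\hat h(0)=0$.
\end{defn}

If $h\in\cT$, then $h$ is bounded and $\partial_k\hat h\in L^s$ for
some $s\in(1,2]$. The inequalities of Hausdorff-Young and H\"older give
$h\in L^1$. So $\cT_0$ is the set of $h\in\cT$ with integral zero.

\begin{defn}[function spaces on $\Omega$]
For $n\ge1$, the Banach spaces $\cY_n\subset\cX_n\subset\cZ_n$ consist
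of the functions $f$ such that $\hat f$ is continuous on
$\R\times[1,\infty)$ and
\begin{align*}
\cZ_n\colon\quad&|\hat f|\le C\jb{ky}^{-n}\,,\\
\cX_n\colon\quad&|\hat f|\le Cy^{-\delta}\jb{ky}^{-n}\,,
&&|\partial_k\hat f|\le Cy^{1-\delta}\rho_n(ky)
 =C|k|^{\delta-1}\jb{ky}^{1-\delta-n}\,,\\
\cY_n\colon\quad&|\hat f|\le Cy^{-\delta}\jb{ky}^{-n}\,,
&&|\partial_k\hat f|\le Cy^{1-\delta}\jb{ky}^{-n}\,.
\end{align*}
The derivative $\partial_k\hat f$ is required to be continuous for
$k\ne0$ in the case of $\cX_n$, and for all $k$ in the case of $\cY_n$.
Finally,
\[
\cU_{\alpha,q}=\bigl\{f\in\cX_m\colon
y^j\partial_y^jf\in\cY_{m-j}\text{ for }
1\le j\le\lfloor\alpha\rfloor\bigr\}\,.
\]
\end{defn}

Up to equivalent weights, these are the definitions of
$\cT_{\alpha,q}$ and $\cU_{\alpha,q}$ in \citet{GW}, written out for
$q\in(1,2)$ and applied to the real and imaginary parts. Conjugation is
an isometry of each space, the spaces shrink as $n$ grows, and
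restriction to $y=1$ is bounded from $\cX_m$ to $\cT$.

\begin{lem}[products and derivatives]\label{lem:product}
Let $n\ge2$, $f\in\cX_n$ and $g\in\cZ_n$. Then
$y\partial_xf\in\cY_{n-1}$ and
\[
\|yfg\|_{\cY_n}\lesssim\|f\|_{\cX_n}\|g\|_{\cZ_n}\,.
\]
\end{lem}

\begin{proof}
Let $f$ and $g$ have norm one. We have
$\partial_k(ky\hat f)=y\hat f+ky\,\partial_k\hat f$. The last term is
bounded by $y^{1-\delta}|ky|^{\delta}\jb{ky}^{1-\delta-n}$, so it tends
to zero as $k\to0$ and is at most $y^{1-\delta}\jb{ky}^{1-n}$. This
gives the first claim.

For the second, note that
\[
\int_\R\rho_n(\sigma)\jb{\tau-\sigma}^{-n}\rd\sigma
\lesssim\jb{\tau}^{-n}\,.
\]
Indeed, both factors are integrable, the second is
$\lesssim\jb{\tau}^{-n}$ where $|\sigma|\le\jb{\tau}/2$, and the first
is $\lesssim\jb{\tau}^{-n}$ elsewhere. Since
$\hat f(\cdot,y)\in W^{1,1}(\R)$, we have
$\partial_k^l\widehat{fg}=(\partial_k^l\hat f)*\hat g$ for $l=0,1$, and
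these convolutions are continuous by dominated convergence. Using
$|\partial_k^l\hat f|\le y^{l-\delta}\rho_n(ky)$ and rescaling by $y$,
we get
$|\partial_k^l\widehat{fg}|\lesssim y^{l-\delta-1}\jb{ky}^{-n}$.
\end{proof}

\begin{lem}[regularity in direct space]\label{lem:direct}
If $f\in\cU_{\alpha,q}$, then $f\in C^2(\bar\Omega)$, the function
$y^{q-1}xf$ is bounded, and for $l+j\le2$,
\[
y^{q+l+j}\partial_x^l\partial_y^jf\in L^\infty(\Omega)\,,\qquad
y^{l+j-1}\partial_x^l\partial_y^jf\in L^2(\Omega)\,.
\]
\end{lem}

\begin{proof}
We have
$|k^l\partial_y^j\hat f|\le Cy^{-\delta-l-j}\jb{ky}^{l+j-m}$ with
$m-l-j>1$. Integration in $k$ gives the continuity and the
$L^\infty$ bound, and Plancherel's identity gives the $L^2$ bound.
Finally,
$|xf|\le\int_\R|\partial_k\hat f|\rd k\le Cy^{-\delta}$.
\end{proof}

\section{Stokes system}\label{sec:stokes}

Let $\partial=\frac12(\partial_x-\ii\partial_y)$ and
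$\bar\partial=\frac12(\partial_x+\ii\partial_y)$. In complex notation,
\[
\Delta=4\partial\bar\partial\,,\qquad
\nabla p=2\bar\partial p\,,\qquad
\nabla\cdot\bu=2\Re\partial\bu\,,\qquad
\bu\cdot\nabla=\bu\,\partial+\bar{\bu}\,\bar\partial\,.
\]
Hence every divergence-free field satisfies
\begin{equation}\label{eq:convection}
\bu\cdot\nabla\bu=\partial(\bu^2)+\tfrac12\nabla|\bu|^2\,,
\end{equation}
and it is enough to consider forces of the form $\partial Q$.

\begin{prop}[complex form of the Stokes system]\label{prop:complex}
Suppose that $f,g\in C^2(\Omega)$ satisfy
\begin{equation}\label{eq:CR}
4\bar\partial f=Q\,,\qquad 2\bar\partial g=\partial_xf\,.
\end{equation}
Then $\bw=\Re f-\bar g$ is divergence-free and
$\Delta\bw+\nabla(2\Re\partial f)=\partial Q$.
\end{prop}

\begin{proof}
Since $\partial_x=\partial+\bar\partial$, the second equation gives
\[
2\partial\bw
=\partial f+\overline{\bar\partial f}-\overline{2\bar\partial g}
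=\partial f-\overline{\partial f}\,.
\]
This is purely imaginary, so $\nabla\cdot\bw=0$. Moreover,
$\Delta\bw=4\bar\partial(\partial f-\Re\partial f)
=\partial Q-\nabla(2\Re\partial f)$.
\end{proof}

The Fourier transform of \eqref{eq:CR} is
\begin{equation}\label{eq:ODE}
(\partial_y+k)\hat f=-\tfrac{\ii}{2}\hat Q\,,\qquad
(\partial_y+k)\hat g=k\hat f\,.
\end{equation}

\begin{thm}[existence of solutions for Stokes]\label{thm:stokes}
To each pair $(\bu_s,Q)$ with $\bu_s\in\cT_0$ and $yQ\in\cY_m$ one can
associate, in a real-linear way, a number $A\in\R$ and a solution
$f,g\in\cX_m$ of \eqref{eq:ODE} such that
\[
(\Re f-\bar g)|_{\partial\Omega}=\bu_s+A\gamma\,,\qquad
|A|+\|f\|_{\cX_m}+\|g\|_{\cX_m}
\lesssim\|\bu_s\|_{\cT}+\|yQ\|_{\cY_m}\,.
\]
\end{thm}

The solution is built from an integration, an extension and an average.

\begin{defn}[operators]
We set
\begin{gather*}
\widehat{IQ}(k,y)=\int_y^\infty\hat Q(k,z)\rd z\,,\qquad
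\widehat{Eh}(k,y)=\mathbf{1}_{\{k>0\}}\,\e^{-k(y-1)}\hat h(k)\,,\\
\widehat{Tf}(k,y)=|k|\int_J\e^{-|k||y-z|}\hat f(k,z)\rd z\,,\qquad
J=\begin{cases}(1,y)\,,&k\ge0\,,\\(y,\infty)\,,&k<0\,.\end{cases}
\end{gather*}
\end{defn}

Differentiating in $y$, we find
\begin{equation}\label{eq:identities}
\partial_y\widehat{IQ}=-\hat Q\,,\qquad
(\partial_y+k)\widehat{Eh}=0\,,\qquad
(\partial_y+k)\widehat{Tf}=k\hat f\,.
\end{equation}

\begin{lem}[bounds on the operators]\label{lem:operators}
For $yQ\in\cY_m$, $h\in\cT_0$ and $f\in\cX_m$,
\[
\|IQ\|_{\cX_m}\lesssim\|yQ\|_{\cY_m}\,,\qquad
\|Eh\|_{\cX_m}\lesssim\|h\|_{\cT}\,,\qquad
\|Tf\|_{\cX_m}\lesssim\|f\|_{\cX_m}\,.
\]
\end{lem}

\begin{proof}
We may assume that the norms on the right equal one. For $I$, the bounds
\begin{align*}
|\widehat{IQ}|&\le\jb{ky}^{-m}\int_y^\infty z^{-1-\delta}\rd z
 \lesssim y^{-\delta}\jb{ky}^{-m}\,,\\
|\partial_k\widehat{IQ}|&\le|k|^{\delta-1}
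 \int_{|k|y}^\infty\sigma^{-\delta}\jb{\sigma}^{-m}\rd\sigma
 \lesssim|k|^{\delta-1}\jb{ky}^{1-\delta-m}
\end{align*}
are the required ones, and continuity follows by dominated convergence.

For $G=Eh$ and $G=Tf$ we show that, for $k\ne0$,
\begin{equation}\label{eq:gain}
|\hat G|\lesssim|k|^{\delta}\jb{ky}^{-\delta-m}\,,\qquad
|\partial_k\hat G|\lesssim|k|^{\delta-1}\jb{ky}^{1-\delta-m}\,.
\end{equation}
This suffices. Continuity for $k\ne0$ is clear, and the first bound
gives both the continuity at $k=0$, where $\hat G=0$, and
$|\hat G|\lesssim y^{-\delta}\jb{ky}^{-m}$.

Since $\hat h(0)=0$, integrating the bound on $\partial_k\hat h$ for
$|k|\le1$ shows that $|\hat h|\lesssim|k|^\delta\jb{k}^{-\delta-m}$.
So $h$ satisfies \eqref{eq:gain} with $y=1$. For $k>0$, the factor
$\e^{-k(y-1)}$ and its image under $k\partial_k$ are both
$\lesssim\jb{k(y-1)}^{-\delta-m}$. As
$\jb{ky}\le\jb{k}\jb{k(y-1)}$, we obtain \eqref{eq:gain} for $Eh$.

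For $T$ we use that, if $0\le s<1$, $n\ge0$ and $\tau\ge0$,
\begin{equation}\label{eq:key}
\int_0^\infty\e^{-|\tau-\sigma|/2}\,\sigma^{-s}\jb{\sigma}^{s-n}\rd\sigma
\lesssim\jb{\tau}^{-n}\,.
\end{equation}
This holds because $\sigma^{-s}\jb{\sigma}^s\le1+\sigma^{-s}$ and
$\jb{\sigma}^{-n}\le\jb{\tau}^{-n}\jb{\tau-\sigma}^n$. Put $\tau=|k|y$
and $\sigma=|k|z$. The kernel $K=|k|\e^{-|k||y-z|}$ and the function
$f$ satisfy
\begin{gather*}
K+|k\partial_kK|\lesssim|k|\e^{-|\tau-\sigma|/2}\,,\\
|\hat f(k,z)|\le|k|^\delta\sigma^{-\delta}\jb{\sigma}^{-m}\,,\qquad
|\partial_k\hat f(k,z)|\le|k|^{\delta-1}\jb{\sigma}^{1-\delta-m}\,.
\end{gather*}
Applying \eqref{eq:key} with $(s,n)=(\delta,m+\delta)$ to the terms
that contain $\hat f$, and with $(s,n)=(0,m+\delta-1)$ to the term that
contains $\partial_k\hat f$, we obtain \eqref{eq:gain} for $Tf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
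We first ignore the boundary condition and set
\begin{equation}\label{eq:particular}
f_0=\tfrac{\ii}{2}(1-T)IQ\,,\qquad
\bw_0=\Re f_0-\overline{Tf_0}\,.
\end{equation}
By \eqref{eq:identities}, the pair $(f_0,Tf_0)$ solves \eqref{eq:ODE}.
Since $\widehat{Tf_0}$ vanishes at $k=0$, the number
$\hat{\bw}_0(0,1)=\Re\hat f_0(0,1)$ is real. We define
\begin{equation}\label{eq:A}
A=2\pi\hat{\bw}_0(0,1)\,,\qquad
h=\bu_s+A\gamma-\bw_0|_{\partial\Omega}\,.
\end{equation}
Because $\hat\gamma(0)=1/(2\pi)$, this choice of $A$ puts $h$, and
hence $\bar h$, in $\cT_0$. We may therefore set
\begin{equation}\label{eq:solution}
f=f_0+2Eh\,,\qquad g=Tf+E(h-\bar h)\,.
\end{equation}
Again \eqref{eq:identities} shows that $(f,g)$ solves \eqref{eq:ODE},
and Lemma~\ref{lem:operators} gives the estimate. It remains to look at
the boundary values of
\[
\Re f-\bar g=\bw_0+Eh+\overline{E\bar h}-2\,\overline{TEh}\,.
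\]
At $y=1$, the terms $Eh$ and $\overline{E\bar h}$ are the parts of $h$
with positive and with negative frequencies. The term $TEh$ vanishes
there, since $J$ is empty for $k\ge0$ and $\widehat{Eh}=0$ for $k<0$.
The boundary value is thus
$\bw_0|_{\partial\Omega}+h=\bu_s+A\gamma$.
\end{proof}

\section{Strong solutions to the Navier-Stokes equation}\label{sec:ns}

Let $\Lambda=y\partial_y$. Lemma~\ref{lem:JH} in the appendix shows
that $\bU$ satisfies \eqref{eq:bounds} and that, if
$\max|F|\le\nu\le1$,
\begin{equation}\label{eq:U}
\|\Lambda^j\bU\|_{\cZ_m}\lesssim\nu\,,\qquad j\ge0\,.
\end{equation}

\begin{thm}[existence of solutions for Navier-Stokes]\label{thm:ns}
For $\nu$ small enough, a number $A$ and a solution $(\bu,p)$ exist as
stated in Theorem~\ref{thm:main}, with $\bu-\bU\in\cU_{\alpha,q}$,
\eqref{eq:asymptote} and \eqref{eq:bounds}. In addition,
$\|y\bu\|_\infty<\frac12$.
\end{thm}

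\begin{proof}
\emph{The fixed point.} Given $\bw\in\cX_m$, put
\[
Q=(\bU+\bw)^2-\bU^2=(2\bU+\bw)\bw\,.
\]
By Lemma~\ref{lem:product}, $yQ\in\cY_m$. Let $(A,f,g)$ be given by
Theorem~\ref{thm:stokes}, and set $\cN(\bw)=\Re f-\bar g$. For two
fields $\bw$ and $\bw'$, the values of $Q$ differ by
$(2\bU+\bw+\bw')(\bw-\bw')$. Hence, in the norm of $\cX_m$,
\begin{align*}
\|\cN(\bw)\|&\le C\nu+C(\nu+\|\bw\|)\|\bw\|\,,\\
\|\cN(\bw)-\cN(\bw')\|&\le C(\nu+\|\bw\|+\|\bw'\|)\|\bw-\bw'\|\,,
\end{align*}
with $C$ depending only on $\alpha$ and $q$. For small $\nu$, the map
$\cN$ is a contraction of the closed ball of radius $2C\nu$. From now
on $\bw$ is its fixed point, and $Q$, $A$, $f$, $g$ are the
corresponding quantities.

\emph{Regularity.} We prove by induction that
$\Lambda^jf,\Lambda^jg\in\cY_{m-j}$ for
$1\le j\le\lfloor\alpha\rfloor$. Let $0\le j<\lfloor\alpha\rfloor$ and
$n=m-j\ge2$. By the induction hypothesis, or by construction if $j=0$,
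the functions $\Lambda^lf$, $\Lambda^lg$ and $\Lambda^l\bw$ lie in
$\cX_n$ for all $l\le j$. Multiply \eqref{eq:ODE} by $y$ and apply
$\Lambda^j$. Since $\Lambda y=y(\Lambda+1)$, this gives
\begin{align*}
\Lambda^{j+1}f&=\ii y\partial_x(\Lambda+1)^jf
 -\tfrac{\ii}{2}\,y(\Lambda+1)^jQ\,,\\
\Lambda^{j+1}g&=\ii y\partial_x(\Lambda+1)^j(g-f)\,.
\end{align*}
By the Leibniz rule, $(\Lambda+1)^jQ$ is a linear combination of
products $\Lambda^{l}\bw\,\Lambda^{l'}(2\bU+\bw)$ with $l+l'\le j$. The
first factor lies in $\cX_n$ and, by \eqref{eq:U}, the second lies in
$\cZ_n$; these bounds also justify differentiating under the
convolution integral. Lemma~\ref{lem:product} now places both
right-hand sides in $\cY_{n-1}$, which completes the induction. As
$y^j\partial_y^j$ is a linear combination of
$\Lambda,\dots,\Lambda^j$, we conclude that
$f,g,\bw\in\cU_{\alpha,q}$.

\emph{Conclusion.} By Lemma~\ref{lem:direct}, $f$ and $g$ belong to
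$C^2(\bar\Omega)$, so they solve \eqref{eq:CR} classically. Define
\[
\bu=\bU+\bw\,,\qquad
p=P-2\Re\partial f-\tfrac12\bigl(|\bu|^2-|\bU|^2\bigr)\,.
\]
Proposition~\ref{prop:complex} and \eqref{eq:convection} give
$\nabla\cdot\bu=0$ and
\[
\Delta\bw-\nabla(p-P)
=\partial(\bu^2-\bU^2)+\tfrac12\nabla\bigl(|\bu|^2-|\bU|^2\bigr)
=\bu\cdot\nabla\bu-\bU\cdot\nabla\bU\,.
\]
Thus $(\bu,p)$ solves the Navier-Stokes equations, and its boundary
values are \eqref{eq:BC}. Lemma~\ref{lem:direct} shows that $\bw$
satisfies \eqref{eq:bounds} and that $(|x|+y)|\bw|\le Cy^{1-q}$. This
proves \eqref{eq:bounds} for $\bu$, as well as \eqref{eq:asymptote} and
the condition at infinity. Finally,
$y|\bu|\le y\int_\R|\hat{\bu}|\rd k\lesssim\|\bu\|_{\cZ_m}\lesssim\nu$,
so $\|y\bu\|_\infty<\frac12$ for small $\nu$.
\end{proof}

\begin{rem}
Formula \eqref{eq:A} reads
$A=-\frac12\Im\int_\Omega Q=-\int_\Omega(u_1u_2-U_1U_2)$. This is the
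compatibility condition of \citet{GW}.
\end{rem}

\section{Uniqueness}\label{sec:uniqueness}

We return to real vector notation. Let $C_{0,\sigma}^\infty$ be the set
of smooth divergence-free fields with compact support in $\Omega$, and
let $D_{0,\sigma}^{1,2}$ be its completion for the norm
$\|\nabla\bv\|_2$. The one-dimensional Hardy inequality in the variable
$y-1$ gives
\begin{equation}\label{eq:hardy}
\|\bv/y\|_2\le2\|\nabla\bv\|_2\,,\qquad\bv\in D_{0,\sigma}^{1,2}\,.
\end{equation}
The following notions are those of \citet{GW}.

\begin{defn}[weak solution]
An extension of $\bu^*$ is a divergence-free field $\ba$ with trace
$\bu^*$ that satisfies the bounds \eqref{eq:bounds}. A weak solution is
a field $\bu=\ba+\bv$, with $\ba$ an extension and
$\bv\in D_{0,\sigma}^{1,2}$, such that
\begin{equation}\label{eq:weak}
\int_\Omega\nabla\bu:\nabla\bphi
+\int_\Omega(\bu\cdot\nabla\bu)\cdot\bphi=0
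\end{equation}
for all $\bphi\in C_{0,\sigma}^\infty$. It obeys the energy inequality
if
\begin{equation}\label{eq:energy}
\int_\Omega\nabla\bu:\nabla\bv
\le\int_\Omega(\bu\cdot\nabla\bv)\cdot\ba\,.
\end{equation}
\end{defn}

By \eqref{eq:hardy}, every weak solution has
$\nabla\bu,\bu/y\in L^2(\Omega)$.

\begin{thm}[weak-strong uniqueness]\label{thm:uniqueness}
Let $\tilde{\bu}$ be a weak solution with
$\|y\tilde{\bu}\|_\infty<\frac12$. If $\bu=\ba+\bv$ is a weak solution
with the same boundary data that obeys \eqref{eq:energy}, then
$\bu=\tilde{\bu}$.
\end{thm}

The proof is the usual energy argument with Hardy's inequality, as in
\citet{HW} and \citet{GW}. For zero boundary data, \citet{CLP} obtained
the same threshold by truncating the stream function with a logarithmic
cut-off, and we use this device too. Let $\chi\colon\R\to[0,1]$ be
smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For
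$R\ge3$ let $\eta_R=\chi(\log r/\log R)$. Its derivatives are supported
in $R\le r\le R^2$, and
\begin{equation}\label{eq:cutoff}
r|\nabla\eta_R|+r^2|\nabla^2\eta_R|\lesssim\frac{1}{\log R}\,.
\end{equation}

\begin{lem}[test functions]\label{lem:test}
Let $\bphi$ be divergence-free with zero trace, and suppose that
$\nabla\bphi\in L^2(\Omega)$ and $M=\|y\bphi\|_\infty<\infty$. Then
$\bphi\in D_{0,\sigma}^{1,2}$, and every weak solution $\bu$ satisfies
\eqref{eq:weak} with this $\bphi$.
\end{lem}

\begin{proof}
If $\bphi$ has bounded support, extend it by zero, shift it upwards and
mollify. This gives fields in $C_{0,\sigma}^\infty$, supported in a
fixed bounded set, that converge to $\bphi$ in $H^1$ and hence in
$L^4$. Since $\bu\cdot\nabla\bu$ is in $L^{4/3}$ on bounded sets, both
claims follow.

In general, let $\psi(x,y)=\int_1^y\varphi_1(x,z)\rd z$ and
$\nabla^\perp=(\partial_y,-\partial_x)$. Then $\bphi=\nabla^\perp\psi$
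and $|\psi|\le M\log y$, so $|\psi|\le2M\log R$ on the support of
$\eta_R$. The previous case applies to
$\bphi_R=\nabla^\perp(\eta_R\psi)$, which equals $\bphi$ for $r\le R$.
By \eqref{eq:cutoff} and $y\le r$,
\[
|\bphi_R|\lesssim\frac{M}{y}\,,\qquad
|\nabla(\bphi_R-\bphi)|\lesssim
\mathbf{1}_{\{r\ge R\}}\Bigl(|\nabla\bphi|+\frac{M}{ry}\Bigr)\,.
\]
Since $1/(ry)\in L^2(\Omega)$, we have $\nabla\bphi_R\to\nabla\bphi$ in
$L^2$. The nonlinear term in \eqref{eq:weak} passes to the limit
because its integrand is $\lesssim M|\bu/y|\,|\nabla\bu|\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Lemma~\ref{lem:test} applies to $\bphi=\tilde{\bu}-\ba$, so
$\bd=\bu-\tilde{\bu}=\bv-\bphi$ lies in $D_{0,\sigma}^{1,2}$.
Subtracting \eqref{eq:weak} from \eqref{eq:energy} gives
\begin{align*}
\int_\Omega\nabla\bu:\nabla\bd
&\le\int_\Omega\bigl[(\bu\cdot\nabla\bv)\cdot\ba
 +(\bu\cdot\nabla\bu)\cdot\bphi\bigr]\\
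&=\int_\Omega(\bu\cdot\nabla\bd)\cdot\tilde{\bu}
 +\int_\Omega\bu\cdot\nabla\zeta\,,
\end{align*}
where $\zeta=\frac12(|\tilde{\bu}|^2-|\ba|^2)$ and the equality holds
pointwise between the integrands. The function $\zeta$ has zero trace,
and $\zeta,\,y\nabla\zeta\in L^2(\Omega)$. Therefore
$\int_\Omega\bu\cdot\nabla(\eta_R\zeta)=0$, and by \eqref{eq:cutoff},
\[
\Bigl|\int_\Omega\eta_R\,\bu\cdot\nabla\zeta\Bigr|
=\Bigl|\int_\Omega\zeta\,\bu\cdot\nabla\eta_R\Bigr|
\lesssim\frac{\|\bu/y\|_2\|\zeta\|_2}{\log R}\,.
\]
Letting $R\to\infty$ shows that $\int_\Omega\bu\cdot\nabla\zeta=0$.

Next we claim that
\[
\int_\Omega\nabla\tilde{\bu}:\nabla\bd
=\int_\Omega(\tilde{\bu}\cdot\nabla\bd)\cdot\tilde{\bu}\,.
\]
With an element of $C_{0,\sigma}^\infty$ in place of $\bd$, this is
\eqref{eq:weak} for $\tilde{\bu}$ after an integration by parts. It
extends to $D_{0,\sigma}^{1,2}$ by density, because
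$|\tilde{\bu}|^2=|y\tilde{\bu}|\,|\tilde{\bu}/y|\in L^2(\Omega)$.
Subtracting it from the inequality above and using \eqref{eq:hardy}, we
arrive at
\[
\|\nabla\bd\|_2^2\le\int_\Omega(\bd\cdot\nabla\bd)\cdot\tilde{\bu}
\le2\|y\tilde{\bu}\|_\infty\|\nabla\bd\|_2^2\,.
\]
Hence $\bd=\bzero$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A strong solution that satisfies \eqref{eq:bounds} is an extension of
its own boundary values. It is therefore a weak solution with
$\bv=\bzero$, and \eqref{eq:energy} holds trivially. It remains to
apply Theorem~\ref{thm:uniqueness}, taking for $\tilde{\bu}$ the
solution given by Theorem~\ref{thm:ns}.
\end{proof}

\appendix

\section{Jeffery-Hamel solutions with small amplitude}

\begin{lem}[bounds on Jeffery-Hamel flows]\label{lem:JH}
If $F$ solves \eqref{eq:JH} and $\max|F|\le\nu\le1$, then
\begin{equation}\label{eq:JHbound}
y^{l+j}\bigl|\partial_x^l\partial_y^j\bU\bigr|\lesssim\nu\,\frac{y}{r^2}
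\,,\qquad l,j\ge0\,.
\end{equation}
Consequently $\bU$ tends to zero at infinity and satisfies
\eqref{eq:bounds} and \eqref{eq:U}.
\end{lem}

\begin{proof}
Multiplying \eqref{eq:JH} by $\cos\theta$ and integrating by parts
gives $4c=\int_{-\pi/2}^{\pi/2}(3F+F^2)\cos\theta\rd\theta$. So $c$,
and hence $F''$, is $O(\nu)$. The same is true of $F'$, which vanishes
somewhere by Rolle's theorem, and then of all higher derivatives, by
differentiating \eqref{eq:JH}. Homogeneity yields
$|\partial_x^l\partial_y^j\bU|\lesssim\nu r^{-1-l-j}$, which implies
\eqref{eq:JHbound} if $l+j\ge1$. For $l=j=0$ we use
$F(\pm\frac\pi2)=0$, which gives
$|F|\lesssim\nu\cos\theta=\nu y/r$.

The bounds \eqref{eq:bounds} follow, since $r^{-2}\in L^2(\Omega)$.
Moreover, $\int_\R y\,r^{-2}\rd x=\pi$. So \eqref{eq:JHbound} shows
that $\partial_y^j\hat{\bU}$ is continuous and that
$|ky|^l\,|y^j\partial_y^j\hat{\bU}|\lesssim\nu$ for all $l$ and $j$,
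which gives \eqref{eq:U}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bang et~al.(2024)]{BGLWX}
J.~Bang, C.~Gui, H.~Liu, Y.~Wang and C.~Xie,
Self-similar solutions to the steady Navier-Stokes equations in a
two-dimensional sector, arXiv:2412.07283 (2024).

\bibitem[Calderon et~al.(2023)]{CLP}
A.~D. Calderon, V.~Le and T.~Phan,
On stationary Navier-Stokes equations in the upper-half plane,
arXiv:2306.00319 (2023).

\bibitem[Galdi et~al.(1996)]{GPS}
G.~P. Galdi, M.~Padula and V.~A. Solonnikov,
Existence, uniqueness and asymptotic behaviour of solutions of
steady-state Navier-Stokes equations in a plane aperture domain,
\emph{Indiana Univ. Math. J.} \textbf{45} (1996), 961--995.

\bibitem[Goursat(1898)]{Goursat}
\'E.~Goursat, Sur l'\'equation $\Delta\Delta u=0$,
\emph{Bull. Soc. Math. France} \textbf{26} (1898), 236--237.

\bibitem[Guillod and Wittwer(2015)]{GW}
J.~Guillod and P.~Wittwer,
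On the stationary Navier-Stokes equations in the half-plane,
arXiv:1506.05657 (2015).

\bibitem[Hamel(1917)]{Hamel}
G.~Hamel, Spiralf\"ormige Bewegungen z\"aher Fl\"ussigkeiten,
\emph{Jahresber. Dtsch. Math.-Ver.} \textbf{25} (1917), 34--60.

\bibitem[Hillairet and Wittwer(2011)]{HW}
M.~Hillairet and P.~Wittwer,
Asymptotic description of solutions of the exterior Navier-Stokes
problem in a half space, arXiv:1107.1028 (2011).

\bibitem[Jeffery(1915)]{Jeffery}
G.~B. Jeffery, The two-dimensional steady motion of a viscous fluid,
\emph{Phil. Mag.} \textbf{29} (1915), 455--465.

\bibitem[Marner et~al.(2017)]{MGS}
F.~Marner, P.~H. Gaskell and M.~Scholle,
A complex-valued first integral of Navier-Stokes equations: unsteady
Couette flow in a corrugated channel system,
\emph{J. Math. Phys.} \textbf{58} (2017), 043102.

\bibitem[Nazarov(1996)]{Nazarov}
S.~A. Nazarov,
On the two-dimensional aperture problem for Navier-Stokes equations,
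\emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{323} (1996), 699--703.

\bibitem[Nazarov et~al.(2001, 2002)]{NSV}
S.~A. Nazarov, A.~Sequeira and J.~H. Videman,
Steady flows of Jeffrey-Hamel type from the half-plane into an infinite
channel, parts 1 and 2, \emph{J. Math. Pures Appl.} \textbf{80} (2001),
1069--1098, and \textbf{81} (2002), 781--810.

\bibitem[Ranger(1991)]{Ranger}
K.~B. Ranger,
A complex variable integration technique for the two-dimensional
Navier-Stokes equations,
\emph{Quart. Appl. Math.} \textbf{49} (1991), 555--562.

\bibitem[Scholle et~al.(2011)]{SHG}
M.~Scholle, A.~Haas and P.~H. Gaskell,
A first integral of Navier-Stokes equations and its applications,
\emph{Proc. R. Soc. A} \textbf{467} (2011), 127--143.

\bibitem[Sun and Zhang(2026)]{SZ}
Y.~Sun and G.~Zhang,
A Liouville theorem for steady Navier-Stokes flows in the upper
half-plane, arXiv:2611.41359 (2026).

\bibitem[Wittwer(2002)]{Wittwer}
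P.~Wittwer,
On the structure of stationary solutions of the Navier-Stokes
equations, \emph{Comm. Math. Phys.} \textbf{226} (2002), 455--474.

\end{thebibliography}

\end{document}
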